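\documentclass[10pt]{amsart}

\usepackage{mathrsfs, amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Mod}{\mathbf{Mod}}
\DeclareMathOperator{\QCoh}{\mathbf{QCoh}}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Ind}{Ind}

\newcommand{\ca}[1]{\mathscr{#1}}
\newcommand{\QQ}{\mathbb{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\numberwithin{equation}{section}

\title{When does an abelian tensor category have a fiber functor?}
\author{Claude}
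\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sch\"appi's description theorem recognizes the categories of quasi-coherent sheaves on Adams stacks in characteristic zero by four intrinsic conditions. We give a short proof which needs only two of them: the objects with duals generate, and each of them has a vanishing exterior power.

The faithfully flat algebras in the proof are built by repeatedly inverting one element of a symmetric algebra. Faithful flatness of such a localization can be tested on each power of the element separately, and this replaces the technical parts of the earlier arguments.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

In \cite[\S 7]{DELIGNE}, Deligne proved that a rigid abelian tensor category, whose unit has a field of characteristic zero as its endomorphism ring, admits a fiber functor as soon as every object has a vanishing exterior power. In \cite{GEOMETRIC}, Sch\"appi extended this to categories which are only generated by objects with duals. The geometric objects which appear are the \emph{Adams stacks}: the $\mathit{fpqc}$-stacks presented by a flat affine groupoid whose quasi-coherent sheaves are generated by those with duals.

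To state the theorem we need some terminology. Let $R$ be a commutative ring, and let $\ca{A}$ be an essentially small $R$-linear symmetric monoidal category with unit $I$. One calls $\ca{A}$ \emph{right exact} if it has finite colimits and the tensor product preserves them in each variable, and \emph{ind-abelian} if $\Ind(\ca{A})$ is abelian.

\begin{dfn}\label{dfn:weakly_tannakian}
Suppose that $\ca{A}$ is right exact and ind-abelian. A \emph{fiber functor} is an $R$-linear symmetric strong monoidal functor $\ca{A} \to \Mod_B$, for some commutative $R$-algebra $B$, which is faithful, right exact, and flat (that is, a filtered colimit of representable functors). The category $\ca{A}$ is \emph{weakly Tannakian} if it has a fiber functor and each of its objects is a quotient of an object with a dual.
\end{dfn}

Once a fiber functor is given, the stack is supplied by the following result \cite[Theorem~1.6]{INDABELIAN}.

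\begin{thm}[Sch\"appi]\label{thm:recognition}
A right exact ind-abelian $R$-linear symmetric monoidal category is weakly Tannakian if and only if it is equivalent, as such, to the category $\QCoh_{\fp}(Y)$ of finitely presentable quasi-coherent sheaves on an Adams stack $Y$ over $R$.
\end{thm}

The problem is thus to construct a fiber functor from intrinsic data. We will prove the following form of the description theorem \cite[Theorem~1.4]{GEOMETRIC}.

\begin{thm}\label{thm:description}
Let $R$ be a $\QQ$-algebra and let $\ca{A}$ be a right exact ind-abelian $R$-linear symmetric monoidal category. Then $\ca{A}$ is weakly Tannakian if and only if:
\begin{enumerate}
\item[(i)] every object is a quotient of an object with a dual;
\item[(ii)] every object with a dual has a vanishing exterior power.
\end{enumerate}
In this case $\ca{A} \simeq \QCoh_{\fp}(Y)$ for an Adams stack $Y$ over $R$.
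\end{thm}

The original statement has two further hypotheses. One says that an object of rank zero is zero. The other says that the dual of an epimorphism $X \to I$, where $X$ has a dual, is monic and that its cokernel has a dual. Whether the four conditions are independent is asked in \cite[\S 5.2]{GEOMETRIC}. Sch\"appi later removed the second extra hypothesis, using a criterion valid in all characteristics and a theory of torsors in tensor categories \cite[Theorem~1.2.2]{COLIMITS}. The rank condition is still assumed there. We use neither hypothesis.

As in \cite{DELIGNE} and \cite{GEOMETRIC}, the plan is to find a faithfully flat algebra over which epimorphisms onto $I$ split and objects with duals become summands of free modules. Both papers build it from quotients $S/(f-1)$ of symmetric algebras $S$. Most of the work in \cite[\S 5]{GEOMETRIC} goes into the faithful flatness of these quotients. Their underlying objects are first computed from the grading. One case is then treated by a filtration and a Tor argument, and the other by constructing a compatible infinite system of retractions.

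We keep Deligne's $S$ and $f$, but we invert $f$. The unit of $S[f^{-1}]$ is the filtered colimit of the powers $f^m \colon I \to S$. It is therefore enough that each $f^m$, on its own, stays monic after tensoring with any object. In the first case this holds because $f^m$ is a tensor power of the dual of an epimorphism. In the second it holds because a single trace is a positive integer. No compatibility between different $m$ is required, and no homological algebra. The fiber functor is then written down and checked directly, without the theory of affine functors of \cite[\S 3]{GEOMETRIC}.

Several ingredients have precedents. In \cite[\S 2]{DELIGNE_TENSOR}, Deligne identifies the powers of the second element $f$ with coevaluations of symmetric powers, to show that an algebra is non-zero. The corresponding colimit is also studied in cocomplete abelian categories in the notes \cite{NOTES}. Localization at an element is standard (see \cite[\S 4.1]{COULEMBIER}), and the contraction of symmetrizers in Lemma~\ref{lemma:contraction} is familiar from the theory of Kimura-finite objects (compare \cite[\S\S 7, 9]{ANDRE_KAHN}). The reduction to constant rank and the lifting argument in the proof of exactness follow \cite[\S 5.2]{GEOMETRIC}. All of these steps are proved below. Apart from generalities on duals, algebras and ind-objects, we quote only Theorem~\ref{thm:recognition}, and only for the final sentence of Theorem~\ref{thm:description}.

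We prove the localization lemma in \S \ref{section:covers} and Theorem~\ref{thm:description} in \S \ref{section:fiber}. Throughout, $R$ is a commutative $\QQ$-algebra.

\section{Covers and localizations}\label{section:covers}

\subsection{Background and notation}

By a \emph{tensor category} we mean a cocomplete abelian $R$-linear category $\ca{C}$ with exact filtered colimits, equipped with an $R$-bilinear symmetric monoidal structure which preserves colimits in each variable. \emph{Algebras} in $\ca{C}$ are commutative and unital. The modules over an algebra $A$ form a tensor category $\ca{C}_A$, with kernels and colimits computed in $\ca{C}$. Base change $M \mapsto M_A = A \otimes M$ is symmetric strong monoidal and left adjoint to the forgetful functor.

An \emph{element} of an object $M$ is a morphism $I \to M$, and we write $\Gamma M=\ca{C}(I,M)$. For an algebra $A$, the set $\Gamma A$ is a commutative $R$-algebra, and $\Gamma P \cong \ca{C}_A(A,P)$ for every $A$-module $P$. In particular, an $A$-linear morphism $P \to A$ has an $A$-linear section if and only if it sends some element to $1$.

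If $X$ has a dual, we suppress the symmetry and write $\coev \colon I \to X \otimes X^{\vee}$ and $\ev \colon X \otimes X^{\vee} \to I$. The \emph{trace} of $g \in \End(X)$ is $\ev \circ (g \otimes \id) \circ \coev \in \End(I)$, and the \emph{rank} of $X$ is $\rk X=\tr(\id_X)$. The image of an idempotent $c$ of $X$ has a dual and has rank $\tr(c)$. Ranks add in direct sums.

The symmetric group $\Sigma_m$ acts on $X^{\otimes m}$. We put
\[
z_m^{+}=\sum_{\sigma \in \Sigma_m} \sigma, \qquad
z_m^{-}=\sum_{\sigma \in \Sigma_m} \sgn(\sigma)\,\sigma, \qquad
e_m=z_m^{+}/m! .
\]
The images of the idempotents $e_m$ and $z_m^{-}/m!$ are $\Sym^m X$ and $\Lambda^m X$. The projections $X^{\otimes m} \to \Sym^m X$ make $\Sym X=\bigoplus_m \Sym^m X$ a commutative quotient of the tensor algebra of $X$. Symmetric strong monoidal $R$-linear functors preserve duals, ranks and exterior powers.

\subsection{Definitions and the localization lemma}

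\begin{dfn}
An object $V$ is \emph{flat} if $V \otimes -$ is exact. An element $u \colon I \to V$ is \emph{pure} if $u \otimes M \colon M \to V \otimes M$ is monic for every object $M$. A \emph{cover} is a flat algebra whose unit is pure.
\end{dfn}

Base change to a cover is clearly exact and faithful. An object $X$ with a dual is flat, since $X^{\vee} \otimes -$ is adjoint to $X \otimes -$ on both sides. Flat objects are closed under tensor products, direct sums and filtered colimits. In particular, $\Sym X$ is flat.

\begin{lemma}\label{lemma:closure}
The following hold in any tensor category $\ca{C}$.
\begin{enumerate}
\item[(a)] If a composite $g \circ u$ is a pure element, then so is $u$. Tensor products of pure elements are pure. A compatible family of pure elements of a filtered diagram defines a pure element of its colimit.
\item[(b)] The tensor product of any set of covers is a cover.
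\item[(c)] If $A'$ is a cover in $\ca{C}$ and $A$ is a cover in $\ca{C}_{A'}$, then $A$ is a cover in $\ca{C}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The assertions in (a) hold because monomorphisms are stable under cancellation of the last factor, under composition, and under filtered colimits. They imply (b), since an infinite tensor product is the filtered colimit of the finite ones. For (c), the functor $M \mapsto A \otimes M \cong A \otimes_{A'} M_{A'}$ is a composite of exact functors, and both maps in $M \to M_{A'} \to A \otimes_{A'} M_{A'}$ are monic.
\end{proof}

The next lemma is the source of all our covers.

\begin{lemma}\label{lemma:localization}
Let $S$ be a flat algebra and let $X$ be an object with a dual. Given morphisms $\alpha \colon X \to S$ and $\beta \colon X^{\vee} \to S$, let $f \in \Gamma S$ be the composite
\[
I \xrightarrow{\ \coev\ } X \otimes X^{\vee} \xrightarrow{\ \alpha \otimes \beta\ } S \otimes S \xrightarrow{\ \mathrm{mult}\ } S .
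\]
Suppose that $f^m$ is pure for every $m \geq 0$. Then $A=S[f^{-1}]$ is a cover, and the $A$-linear morphism $X_A \to A$ induced by $\alpha$ has an $A$-linear section.
\end{lemma}

\begin{proof}
We view ordinary $\QQ$-algebras as algebras in $\ca{C}$ by tensoring them with $I$. By definition, $A=S \otimes_{\QQ[t]} \QQ[t,t^{-1}]$, where $t$ maps to $f$. The $\QQ[t]$-module $\QQ[t,t^{-1}]$ is the colimit of copies of $\QQ[t]$ along multiplication by $t$. Hence the object $A$ is the colimit of
\[
S \xrightarrow{\ f\ } S \xrightarrow{\ f\ } S \xrightarrow{\ f\ } \cdots ,
\]
and so it is flat. The elements $1,f,f^2,\ldots$ of the successive terms are compatible, and they define the unit of $A$. This unit is pure by Lemma~\ref{lemma:closure}(a).

Finally, $(\id \otimes \beta) \circ \coev$ gives an element $x$ of $X \otimes A \cong X_A$. The morphism induced by $\alpha$ sends $x$ to $f$, so it sends $f^{-1}x$ to $1$.
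\end{proof}

\section{Fiber functors in characteristic zero}\label{section:fiber}

\subsection{Overview}

We apply Lemma~\ref{lemma:localization} twice, to obtain the following two propositions. In both, $X$ is an object with a dual in a tensor category $\ca{C}$.

\begin{prop}\label{prop:split}
For every epimorphism $p \colon X \to I$ there is a cover $A$ such that $p_A \colon X_A \to A$ has an $A$-linear section.
\end{prop}

\begin{prop}\label{prop:free}
Suppose that every object of $\ca{C}$ with a dual has a vanishing exterior power. Then there is a cover $A$ such that the $A$-module $X_A$ is a direct summand of $A^{\oplus n}$ for some $n$.
\end{prop}

They are proved in \S \ref{section:split} and \S \ref{section:free}. We first show how they give the fiber functor.

\subsection{Proof of Theorem~\ref{thm:description}}

It is convenient to work with ind-objects.

\begin{thm}\label{thm:ind}
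Let $\ca{C}$ be a tensor category whose unit is finitely presentable. Suppose that $\ca{C}$ is generated by a set of objects with duals, and that every object with a dual has a vanishing exterior power. Then there are a commutative $R$-algebra $B$ and an $R$-linear symmetric strong monoidal functor $w \colon \ca{C} \to \Mod_B$ which is faithful, exact, and preserves colimits.
\end{thm}

\begin{proof}
Let $\ca{G}$ be a generating set of objects with duals which is closed under finite direct sums. Choose a cover as in Proposition~\ref{prop:free} for each $X \in \ca{G}$, and a cover as in Proposition~\ref{prop:split} for each epimorphism $X \to I$ with $X \in \ca{G}$. Their tensor product $A$ is a cover by Lemma~\ref{lemma:closure}(b). The conclusions of the two propositions survive further base change, so they all hold over $A$. Put
\[
B=\Gamma A, \qquad w(M)=\Gamma(M_A).
\]
The functor $w$ is $R$-linear and left exact. It preserves filtered colimits because $I$ is finitely presentable.

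\emph{Exactness.} Let $q \colon M \to N$ be an epimorphism and let $s \in w(N)$. The pullback $P \to I$ of $q_A$ along $s \colon I \to N_A$ is an epimorphism in $\ca{C}$. Write $P$ as a quotient of a direct sum of members of $\ca{G}$. Then $I$ is the directed union of the images of the finite subsums, and so it equals one of them, being finitely presentable. This gives $X \in \ca{G}$, an epimorphism $p \colon X \to I$, and a morphism $h \colon X \to M_A$ with $q_A h=sp$. The $A$-linear extensions of $h$ and $s$ satisfy $q_A \bar h=\bar s\, p_A$. Choose $x \in w(X)$ with $p_A x=1$. Then $\bar h x \in w(M)$ maps to $s$. Thus $w$ is exact, and hence preserves all colimits.

\emph{Tensor products.} For $A$-modules $P$ and $Q$ there is a natural map
\[
\Gamma P \otimes_B \Gamma Q \longrightarrow \Gamma(P \otimes_A Q),
\]
and these maps make $w$ symmetric lax monoidal, with $w(I)=B$. The map is bijective for $P=A$, hence whenever $P$ is a summand of some $A^{\oplus n}$. So $w(M) \otimes_B w(N) \to w(M \otimes N)$ is bijective for $M \in \ca{G}$ and all $N$. Both sides preserve colimits in $M$, and every object is the cokernel of a morphism between direct sums of members of $\ca{G}$. The map is therefore bijective for all $M$.

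\emph{Faithfulness.} Let $g \colon M \to N$ be non-zero, and choose $h \colon X \to M$ with $X \in \ca{G}$ and $gh \neq 0$. Then $(gh)_A \neq 0$ since $A$ is a cover. As $X_A$ is a quotient of some $A^{\oplus n}$, the morphism $(gh)_A$ is non-zero on some element of $X_A$. Hence $w(gh) \neq 0$, and so $w(g) \neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:description}]
Assume (i) and (ii). The abelian category $\ca{C}=\Ind(\ca{A})$ is a tensor category, and $\ca{A}$ is its subcategory of finitely presentable objects, closed under finite colimits and tensor products (see, for example, \cite[\S 2.2]{COLIMITS}). By (i), the objects with duals generate $\ca{C}$. If $X \in \ca{C}$ has a dual, then $\ca{C}(X,-) \cong \Gamma(X^{\vee} \otimes -)$ preserves filtered colimits. So $X$, and likewise $X^{\vee}$, lies in $\ca{A}$, and (ii) applies to it. Let $w$ be the functor provided by Theorem~\ref{thm:ind}.

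The restriction of $w$ to $\ca{A}$ is faithful, right exact and symmetric strong monoidal. For flatness we check that its category of elements is cofiltered. That category has finite products, given by direct sums. By taking differences of parallel arrows, it remains to consider $g \colon M \to N$ in $\ca{A}$ and $x \in w(M)$ with $w(g)x=0$. Such an $x$ lies in $w(\ker g)$, and $\ker g$ is a filtered colimit in $\ca{C}$ of objects of $\ca{A}$. So $x$ is in the image of $w(h)$ for some $h \colon K \to M$ in $\ca{A}$ with $gh=0$, as required. Thus $\ca{A}$ is weakly Tannakian, and Theorem~\ref{thm:recognition} gives the stack $Y$.

Conversely, (i) is part of Definition~\ref{dfn:weakly_tannakian}. A fiber functor sends an object $X$ with a dual to a finitely generated projective module. It therefore sends $\Lambda^N X$ to zero for large $N$, and (ii) follows from faithfulness.
\end{proof}

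\subsection{Constructing a cover which splits an epimorphism}\label{section:split}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
Let $u=p^{\vee} \colon I \to X^{\vee}$. For all objects $M$ and $N$, the map
\[
\ca{C}(N,M) \longrightarrow \ca{C}(N,X^{\vee} \otimes M) \cong \ca{C}(X \otimes N,M)
\]
induced by $u \otimes M$ is precomposition with the epimorphism $p \otimes N$, so it is injective. Hence $u$ is pure, and so is $u^{\otimes m}$.

Take $S=\Sym(X^{\vee})$. Let $\alpha$ be $p$ followed by the unit of $S$, and let $\beta$ be the inclusion of $X^{\vee}$. The element $f$ of Lemma~\ref{lemma:localization} is then $\beta u$. The composite
\[
I \xrightarrow{\ f^m\ } S \longrightarrow \Sym^m(X^{\vee}) \longrightarrow (X^{\vee})^{\otimes m}
\]
equals $e_m \circ u^{\otimes m}=u^{\otimes m}$. So $f^m$ is pure by Lemma~\ref{lemma:closure}(a), and Lemma~\ref{lemma:localization} gives the cover.
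\end{proof}

\subsection{Constructing a cover which makes an object free}\label{section:free}

Everything we need about ranks comes from one computation. Recall that the \emph{partial trace} over $X$ of an endomorphism $g$ of $M \otimes X$ is
\[
(\id_M \otimes \ev) \circ (g \otimes \id_{X^{\vee}}) \circ (\id_M \otimes \coev) \in \End(M).
\]
This operation commutes with composition on either side by endomorphisms of $M$, and it preserves traces if $M$ has a dual.

\begin{lemma}\label{lemma:contraction}
Let $X$ be an object with a dual, of rank $d$, and let $m \geq 1$. The partial trace of $z_m^{\pm}$ over the last $m-1$ factors of $X^{\otimes m}$ is
\[
(d \pm 1)(d \pm 2) \cdots \bigl(d \pm (m-1)\bigr) \cdot \id_X .
\]
\end{lemma}

\begin{proof}
The case $m=1$ is trivial. For $m \geq 2$, the coset decomposition of $\Sigma_m$ with respect to $\Sigma_{m-1}$ gives
\[
z_m^{\pm}=(z_{m-1}^{\pm} \otimes \id_X) \circ \Bigl(\id \pm \sum_{i<m} (i\ m)\Bigr).
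\]
Take partial traces over the last factor. The identity gives $d \cdot \id$. The transposition $(m-1\ \, m)$ gives $\id$ by a triangle identity. So does each $(i\ m)$, being conjugate to it under $\Sigma_{m-1}$. Thus $z_m^{\pm}$ gives $\bigl(d \pm (m-1)\bigr) z_{m-1}^{\pm}$, and the claim follows by induction.
\end{proof}

\begin{cor}\label{cor:ranks}
Let $X$ be an object with a dual, of rank $d$.
\begin{enumerate}
\item[(a)] We have $\tr(e_m)=d(d+1)\cdots(d+m-1)/m!$.
\item[(b)] If $\Lambda^N X=0$ with $N \geq 1$, then $d(d-1)\cdots(d-N+1)=0$. If moreover $d=0$, then $X=0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (a), take the trace in Lemma~\ref{lemma:contraction}. In (b) we have $z_N^{-}=0$, so $(d-1)\cdots(d-N+1) \cdot \id_X=0$. Taking the trace gives the first claim. For $d=0$ the equation reads $\pm (N-1)! \cdot \id_X=0$, which gives the second.
\end{proof}

Requiring $N \geq 1$ is harmless, since $\Lambda^0 X=I$ vanishes only in the zero category.

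\begin{lemma}\label{lemma:constant_rank}
Let $X$ be an object with a dual such that $\rk X$ is a natural number $n$ and $\Lambda^N X=0$ for some $N \geq 1$. Then $X_A \cong A^{\oplus n}$ as $A$-modules for some cover $A$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all tensor categories at once. If $n=0$, then $X=0$ by Corollary~\ref{cor:ranks}(b), and we take $A=I$.

Let $n>0$. Take $S=\Sym(X) \otimes \Sym(X^{\vee})$, with $\alpha$ and $\beta$ the two inclusions, and let $f$ be as in Lemma~\ref{lemma:localization}. Regard $(X^{\vee})^{\otimes m}$ as the dual of $X^{\otimes m}$ by pairing the $i$-th factors with each other. Then $f^m$ is the coevaluation of $X^{\otimes m}$, projected to the summand $\Sym^m(X) \otimes \Sym^m(X^{\vee})$ of $S$. Let $r_m$ be the composite
\[
S \longrightarrow \Sym^m(X) \otimes \Sym^m(X^{\vee}) \longrightarrow X^{\otimes m} \otimes (X^{\vee})^{\otimes m} \xrightarrow{\ \ev\ } I .
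\]
For $\sigma \in \Sigma_m$ we have $(\id \otimes \sigma) \circ \coev=(\sigma^{-1} \otimes \id) \circ \coev$. Averaging over $\sigma$ and using Corollary~\ref{cor:ranks}(a), we find
\[
r_m \circ f^m=\ev \circ (e_m \otimes e_m) \circ \coev=\tr(e_m^2)=\tr(e_m)=\binom{n+m-1}{m}.
\]
This is a positive integer, hence an automorphism of $I$. So $f^m$ is pure.

Lemma~\ref{lemma:localization} now gives a cover $A'$ with $X_{A'} \cong A' \oplus X'$ in $\ca{C}_{A'}$. The summand $X'$ has a dual and has rank $n-1$. Its $N$-th exterior power in $\ca{C}_{A'}$ is a summand of $(\Lambda^N X)_{A'}=0$. By induction, there is a cover $A$ in $\ca{C}_{A'}$ with $A \otimes_{A'} X' \cong A^{\oplus (n-1)}$. Then $X_A \cong A^{\oplus n}$, and $A$ is a cover in $\ca{C}$ by Lemma~\ref{lemma:closure}(c).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:free}]
Let $d=\rk X$, and choose $n \geq 1$ with $\Lambda^n X=0$. By Corollary~\ref{cor:ranks}(b), $d$ is a root of $t(t-1)\cdots(t-n+1)$. The Chinese remainder theorem gives idempotents $c_0,\ldots,c_{n-1} \in \End(I)$ with $\sum_j c_j=1$ and $\sum_j jc_j=d$. The image $I_j$ of $c_j$ has a dual and has rank $c_j$. So
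\[
\widetilde{X}=X \oplus \bigoplus_{j=0}^{n-1} I_j^{\oplus (n-j)}
\]
has a dual and has rank $\sum_j jc_j+\sum_j (n-j)c_j=n$. By hypothesis, it has a vanishing exterior power. Lemma~\ref{lemma:constant_rank} gives a cover $A$ with $\widetilde{X}_A \cong A^{\oplus n}$, and $X_A$ is a direct summand of this module.
\end{proof}

\end{document}
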